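# A short proof of the characterization of tail processes by exceedance-stationarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Planinić proved that exceedance-stationarity is equivalent to a Mecke-type identity and that, together with the Pareto decomposition, it characterizes the tail processes of stationary regularly varying random fields. We give a short, self-contained proof. It includes the construction of a stationary field with a prescribed tail process, which the original proof quotes from other papers. The argument rests on one inequality: shifting a set of configurations that have an exceedance at the origin cannot increase its probability.

## 1. The theorem

Let $\Omega=(\mathbb R^m)^{\mathbb Z^d}$ carry the product topology, and let $|\cdot|$ be any norm on $\mathbb R^m$. All sets and functions are Borel. Put

$$(\varphi_kx)_i=x_{i+k},\qquad e(x)=\{k:|x_k|>1\},\qquad \Omega_k=\{x:|x_k|>1\}.$$

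Throughout, $Y$ is a random element of $\Omega$ whose law $\mu$ satisfies $\mu(\Omega_0)=1$, and $\Theta=Y/|Y_0|$.

Let $X$ be a stationary field with $p(u):=\mathbb P(|X_0|>u)>0$ for all $u$. We call $Y$ the *tail process* of $X$ if the law of $X/u$ given $|X_0|>u$ converges weakly to $\mu$ as $u\to\infty$. On $\Omega$, this is the same as convergence of finite-dimensional distributions. Such an $X$ is called *regularly varying*. It has *index* $\alpha$ if $p(tu)/p(u)\to t^{-\alpha}$ for all $t\ge1$.

Let $B\subseteq\Omega_0$ be such that $\varphi_kx\in B$ whenever $x\in B$ and $k\in e(x)$. A map $\tau:B\to\mathbb Z^d$ is a *bijective exceedance-map* if, for every $x\in B$,

$$j\mapsto j+\tau(\varphi_jx)$$

is a bijection of $e(x)$ onto itself.

Consider the following properties. In (M), (D) and (T), $k$ ranges over $\mathbb Z^d$ and $h$ over nonnegative functions.

**(E)** *Exceedance-stationarity.* For every bijective exceedance-map $\tau$ on a set $B$ with $\mu(B)=1$, the field $\varphi_{\tau(Y)}Y$ has law $\mu$.

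**(M)** *Mecke identity.*
$$\mathbb E[h(\varphi_kY);\,|Y_k|>1]=\mathbb E[h(Y);\,|Y_{-k}|>1].$$

**(D)** *Domination.*
$$\mu(\varphi_kA)\le\mu(A)\qquad\text{for all }A\subseteq\Omega_0 .$$

**(S)** *Spectral decomposition.* The variable $|Y_0|$ is independent of $\Theta$, and $\mathbb P(|Y_0|>t)=t^{-\alpha}$ for $t\ge1$.

**(T)** *Time-change formula.*
$$\mathbb E[h(\varphi_k\Theta/|\Theta_k|);\,\Theta_k\ne0]=\mathbb E[h(\Theta)\,|\Theta_{-k}|^\alpha].$$

> **Theorem.**
>
> **(a)** Properties (E), (M) and (D) are equivalent.
>
> **(b)** $Y$ is the tail process of a stationary field if and only if it satisfies (E), and (S) for some $\alpha>0$. The field then has index $\alpha$.
>
> **(c)** Under (S), properties (E) and (T) are equivalent.

Apart from the auxiliary condition (D), these statements are Theorem 2.3, Corollary 2.11 and Proposition 2.10 of Planinić [P]. We assume nothing about the signs, the decay, the periodicity or the number of exceedances of $Y$.

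In [P], the set $B$ in (E) is required to contain the support of $Y$. Our proof covers both conventions. When we assume (E), we use only $B=\Omega_0$. When we prove (E), we allow any $B$ of full measure.

## 2. Earlier proofs and what is new

### Earlier proofs

**Part (a).** To derive (M) from (E), [P] adapts a construction of Thorisson [T]. For each $k$, it defines a $\mathbb Z$-indexed family of bijections of the exceedances on the line $\mathbb Zk$. There are three cases, according as these exceedances form a finite, one-sided infinite or two-sided infinite set.

For point processes, one direction is due to Mecke [M2] and the other to Heveling and Last [HL1, HL2], who use matchings. A version for general groups, based on the Lusin–Novikov theorem, is in [ABC].

The shortest earlier route I know specializes the matching argument in the manner of Feldman and Moore [FM]. One sets aside the $k$-periodic configurations and uses a countable separating family to cover the rest by sets disjoint from their own $k$-shifts. One then refines the cover to a partition and swaps each piece with its shift.

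**Part (b).** That tail processes satisfy (S), (T) and (M) goes back to Basrak and Segers [BS]; see [BP] for fields. For the converse, [P] derives (T) and then quotes the existence theorem of Janßen [J], Dombry, Hashorva and Soulier [DHS], and Hashorva [H1].

That theorem is proved through max-stable processes or homogeneous tail measures. For example, [DHS] builds the tail measure from (T) using weighted $\ell^\alpha$ norms. It then obtains the field from a regular variation theorem for Poisson point measures. Hashorva [H2] has recently given a more general stationary realization theorem, which takes a shift-invariant tail measure as its input.

**Part (c).** In [P], one direction uses the existence theorem. Last [L] proves (M)⇔(T) directly on locally compact Abelian groups, by truncation and a limit in one direction and a separate calculation in the other. He also obtains the tail measure from Mecke's characterization of Palm measures [M1].

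### What is new

The contribution is the proof. Condition (D) is an elementary reformulation of (M), but working with an inequality shortens each step.

1. **(E)⇒(D) uses only the exit time from the given set.** It needs no classification of exceedance sets, no separating family and no separate treatment of periodic configurations.
2. **(D) passes directly through the limit defining a tail process.** No continuity sets need to be checked.
3. **The stationary field is built directly from (D).** Its Poisson intensity is the supremum of the shifts of $\mu$, which is invariant by definition. One pathwise bound identifies the tail process. We use no time-change formula, spectral representation, homogeneous extension below level 1, or regular variation theory for point measures.

Part (c) is therefore not needed for (b). It follows by observing that (M) and (T) are two parametrizations of one identity.

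Several ideas are borrowed. Swaps come from [FM, HL1]. Exit-time partitions are familiar from Poincaré recurrence and Kakutani towers. Taking the largest Poisson particle at each site comes from de Haan [dH] and [DHS]. The homogeneous test functions in Section 5 follow the tilt-shift formula of [DHS].

Beyond basic measure theory, we use only the following textbook facts [LP]. Every $\sigma$-finite measure $\nu$ is the intensity of a Poisson process, which is unique in law. Its restrictions to disjoint sets are independent. Given their number, its points in a set $A$ with $0<\nu(A)<\infty$ are i.i.d. with law $\nu(\cdot\cap A)/\nu(A)$.

## 3. Proof of (a)

**(M)⇔(D).** Taking $h=\mathbf 1_{\varphi_kA}$ shows that (M) says exactly

$$\mu(\varphi_kA)=\mu(A)\qquad\text{whenever }A\subseteq\Omega_0\text{ and }\varphi_kA\subseteq\Omega_0. \tag{1}$$

It suffices to check (D) for such sets too, because replacing $A$ by $A\cap\Omega_k$ does not change $\mu(\varphi_kA)$. So (1) implies (D). Conversely, (D) applied to $(A,k)$ and to $(\varphi_kA,-k)$ gives (1).

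**(E)⇒(D).** Write $\varphi=\varphi_k$ and suppose $A,\varphi A\subseteq\Omega_0$. Partition $A$ by exit time:

$$A_n=\big\{x\in A:\ \inf\{r\ge1:\varphi^rx\notin A\}=n\big\},\qquad n=1,2,\dots,\infty .$$

Then $\varphi A_\infty\subseteq A_\infty$, so $\mu(\varphi A_\infty)\le\mu(A_\infty)$.

For finite $n$, the sets $A_n$ and $\varphi A_n$ are disjoint, because applying $\varphi$ either leaves $A$ or lowers the exit time. Define $\tau$ on $\Omega_0$ by

$$\tau=k\ \text{ on }A_n,\qquad \tau=-k\ \text{ on }\varphi A_n,\qquad \tau=0\ \text{ elsewhere}.$$

We have $\tau(x)\in e(x)$ and $\tau(\varphi_{\tau(x)}x)=-\tau(x)$. Hence $j\mapsto j+\tau(\varphi_jx)$ is an involution of $e(x)$, and $\tau$ is a bijective exceedance-map. The map $x\mapsto\varphi_{\tau(x)}x$ swaps $A_n$ and $\varphi A_n$, so (E) gives $\mu(\varphi A_n)=\mu(A_n)$.

Summing over $n\le\infty$ gives $\mu(\varphi A)\le\mu(A)$.

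**(D)⇒(E).** Let $\tau$ be a bijective exceedance-map on $B$, with $\mu(B)=1$, and put $Fx=\varphi_{\tau(x)}x$. Then $F$ maps $B$ onto $B$. Indeed, for $y\in B$ there is $j\in e(y)$ with $j+\tau(\varphi_jy)=0$, and so $F(\varphi_jy)=y$.

For $C\subseteq B$, put $C_k=F^{-1}C\cap\{\tau=k\}$. Then $C=\bigcup_k\varphi_kC_k$, and

$$\mu(C)\le\sum_k\mu(\varphi_kC_k)\le\sum_k\mu(C_k)=\mu(F^{-1}C).$$

The same inequality for $B\setminus C$ forces equality. ∎

## 4. Proof of (b)

Property (S) is equivalent to

$$\mu(tA)=t^{-\alpha}\mu(A)\qquad(t\ge1,\ A\subseteq\Omega_0). \tag{2}$$

Indeed, (S) gives (2) on the generating $\pi$-system of sets $\{|x_0|>s,\ x/|x_0|\in C\}$ with $s\ge1$, and the case $s=1$ of (2) is (S). By (a), we must therefore show that $Y$ is a tail process if and only if (D) and (2) hold.

### Sufficiency

Assume (D) and (2).

**Step 1: the intensity.** Define

$$\nu(A)=\sup\sum_{k\in\mathbb Z^d}\mu(\varphi_kA_k),$$

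where the supremum is over all partitions $(A_k)_{k\in\mathbb Z^d}$ of $A$, with empty pieces allowed. It has three properties.

- *It is a measure.* To partition a countable disjoint union is to partition each member separately, and the corresponding sums add.
- *It is shift-invariant.* The partition $(A_k)_k$ of $A$ and the partition $(\varphi_jA_{k+j})_k$ of $\varphi_jA$ have the same sum.
- *It equals $\mu$ on $\Omega_0$.* For $A\subseteq\Omega_0$, every sum is at most $\mu(A)$ by (D). The choice $A_0=A$ attains this value.

In particular, $\nu(\Omega_i)=1$ for every $i$. By its definition $\nu$ vanishes outside $\bigcup_i\Omega_i$, so it is $\sigma$-finite.

**Step 2: the field.** Let $\Pi$ be a Poisson process on $\Omega$ with intensity $\nu$. For each site $i$, it has finitely many points $x$ in $\Omega_i$. Given their number, the values $|x_i|$ are i.i.d. Pareto, so they are almost surely distinct.

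Set $X_i=x_i$ for the point of $\Pi$ in $\Omega_i$ with the largest $|x_i|$, and set $X_i=0$ if there is no such point. This rule commutes with shifts, so $X$ is stationary.

**Step 3: its tail process.** For $u\ge1$, let $N_u$ be the number of points of $\Pi$ in $u\Omega_0=\{|x_0|>u\}$. It is Poisson with mean $u^{-\alpha}$, and $\{|X_0|>u\}=\{N_u\ge1\}$. Hence

$$p(u)=1-\exp(-u^{-\alpha})\sim u^{-\alpha},\qquad \mathbb P(N_u=1\mid N_u\ge1)\to1 .$$

It therefore suffices to find the limit law of $X/u$ given $N_u=1$.

Given $N_u=1$, the single point in $u\Omega_0$ has the law of $uY$, by (2). The points outside $u\Omega_0$ are independent of it and keep their original law. So take $Y$ independent of $\Pi$, delete the points of $\Pi$ in $u\Omega_0$, insert the point $uY$, and apply the rule of Step 2. The resulting field $X^u$ has the law of $X$ given $N_u=1$.

The finite random variable $K_i=\max(1,|X_i|)$ does not depend on $u$, and it bounds $|x_i|$ for every point $x$ of $\Pi$. If $|uY_i|>K_i$, then $X^u_i=uY_i$. Otherwise both $X_i^u$ and $uY_i$ have norm at most $K_i$. In either case,

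$$\big|X^u_i/u-Y_i\big|\le 2K_i/u\longrightarrow0 .$$

Thus $Y$ is the tail process of $X$.

### Necessity

Let $Y$ be the tail process of a stationary field $X$. Let $\mathcal F$ be the class of bounded continuous functions $f\ge0$ on $\Omega$ that vanish outside the open set $\Omega_0$.

An inequality between two finite measures that holds on $\mathcal F$ also holds on all subsets of $\Omega_0$. This is because indicators of open subsets of $\Omega_0$ are increasing limits of members of $\mathcal F$, and finite Borel measures on $\Omega$ are outer regular.

For $f\in\mathcal F$, the definition of the tail process reads

$$\mathbb Ef(X/u)/p(u)\to\mathbb Ef(Y). \tag{3}$$

By stationarity,

$$\mathbb E\big[f(\varphi_{-k}X/u)\,\big|\,|X_0|>u\big]\le\frac{\mathbb Ef(\varphi_{-k}X/u)}{p(u)}=\frac{\mathbb Ef(X/u)}{p(u)} .$$

In the limit, $\mathbb Ef(\varphi_{-k}Y)\le\mathbb Ef(Y)$. This gives (D).

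For $t\ge1$, the function $f(\cdot/t)$ also belongs to $\mathcal F$, so (3) gives

$$\frac{p(tu)}{p(u)}\cdot\frac{\mathbb Ef(X/(tu))}{p(tu)}\to\mathbb Ef(Y/t).$$

The second factor tends to $\mathbb Ef(Y)$, which is positive for some $f\in\mathcal F$. Hence $G(t)=\lim_{u}p(tu)/p(u)$ exists, and $\mu(tA)=G(t)\mu(A)$ for all $A\subseteq\Omega_0$.

Taking $A=\Omega_0$ gives $G(t)=\mathbb P(|Y_0|>t)$. Taking $A=s\Omega_0$ gives $G(st)=G(s)G(t)$ for $s,t\ge1$. So $\log|Y_0|$ is memoryless with values in $(0,\infty)$, and is therefore exponential with some rate $\alpha>0$. Thus $G(t)=t^{-\alpha}$, which proves (2) and identifies the index. ∎

**Remark.** The construction also gives joint regular variation in its usual finite-dimensional form. For finite nonempty $I$, let $\Omega_I=\bigcup_{i\in I}\Omega_i$. Splitting $A\subseteq\Omega_I$ into pieces that each lie in one $\Omega_i$ gives $\nu(uA)=u^{-\alpha}\nu(A)$ for $u\ge1$. Step 3 with $\Omega_I$ in place of $\Omega_0$ then shows that
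$$\mathbb P\big(\max_{i\in I}|X_i|>u\big)\sim\nu(\Omega_I)u^{-\alpha},$$
and that the law of $X/u$ given this event converges to $\nu(\cdot\cap\Omega_I)/\nu(\Omega_I)$.

## 5. Proof of (c)

By monotone convergence, we may allow $h$ to take the value $\infty$ in (M) and (T). We use the conventions $0\cdot\infty=0$ and $0/0=0$.

Fix $k$ and put $w(x)=\min(|x_0|,|x_{-k}|)$. Let $\mathcal H$ consist of the functions $H:\Omega\to[0,\infty]$ that vanish on $\{w=0\}$ and satisfy $H(tx)=t^\alpha H(x)$ for all $t>0$. Consider the identity

$$\mathbb EH(\varphi_k\Theta)=\mathbb EH(\Theta). \tag{4}$$

By (S) and $|\Theta_0|=1$, identity (M) for $h$ is (4) for

$$H(x)=\int_0^\infty h(rx)\,\mathbf 1\{rw(x)>1\}\,\alpha r^{-\alpha-1}\,dr .$$

This function lies in $\mathcal H$, and every $H\in\mathcal H$ arises in this way, from $h=H/w^\alpha$.

Identity (T) for $h$ is (4) for

$$H(x)=h(x/|x_0|)\,|x_{-k}|^\alpha\,\mathbf 1\{x_0\ne0\}.$$

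This function also lies in $\mathcal H$, and every $H\in\mathcal H$ arises in this way, from $h(x)=H(x)/|x_{-k}|^\alpha$.

So (M) and (T) at lag $k$ both say that (4) holds for all $H\in\mathcal H$. Part (a) completes the proof. ∎

## 6. The Palm duality

For completeness we also derive the duality of [P, Proposition 3.2]. The argument is essentially the one given there.

Suppose (E) holds and $e(Y)$ is almost surely finite. Let $a$ be an *anchoring function*. This means that, for $x\in\Omega_0$ with $e(x)$ finite, $a(x)\in e(x)$ and $a(\varphi_kx)=a(x)-k$ for all $k\in e(x)$.

**Corollary.** *The probability $\vartheta=\mathbb P(a(Y)=0)$ is positive. If $Z$ has the law of $Y$ given $a(Y)=0$, then for all $h\ge0$,*

$$\mathbb Eh(Y)=\vartheta\,\mathbb E\sum_{k\in e(Z)}h(\varphi_kZ),\qquad \vartheta\,\mathbb Eh(Z)=\mathbb E\,\frac{h(\varphi_{a(Y)}Y)}{\#e(Y)} .$$

*Proof.* We have $\{a=-k\}=\varphi_k(\{a=0\}\cap\Omega_k)$. So (1) gives

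$$\mathbb E[h(Y);\,a(Y)=-k]=\mathbb E[h(\varphi_kY);\,a(Y)=0,\ k\in e(Y)].$$

Sum over $k$. The case $h=1$ shows that $\vartheta>0$, and the general case is the first formula. For the second, apply the first to $x\mapsto h(\varphi_{a(x)}x)/\#e(x)$. Each of the $\#e(Z)$ terms in the sum then equals $h(Z)/\#e(Z)$. ∎
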